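\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\up}{\overline{\varphi}}
\newcommand{\lo}{\underline{\varphi}}
\newcommand{\cF}{\mathcal{F}}

\title[Inverse curvature flows with arbitrary initial data]{Inverse curvature flows with arbitrary initial data in the anti-de Sitter-Schwarzschild manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the flow with speed $F^{-p}$, for any $p>0$, in the anti-de Sitter-Schwarzschild manifold. The initial hypersurface is the boundary of an arbitrary bounded domain containing the horizon, and $F$ need not be concave. We prove that a weak solution exists for all time, that it is smooth and star-shaped after a finite time, and that its second fundamental form converges to the identity at an exact exponential rate. In particular, the weak inverse mean curvature flow is eventually smooth in every dimension.
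\end{abstract}

\maketitle

\section{Introduction}

The theory of the expanding flows
\begin{align}\label{flow}
\dot X=\frac{\nu}{F^p},\qquad p>0,
\end{align}
where $\nu$ is the outward unit normal and $F$ is a function of the principal curvatures, homogeneous of degree one, was developed for star-shaped hypersurfaces. For $p=1$ and concave $F$, long time existence and convergence are due to Gerhardt \cite{G1} and Urbas \cite{U} in Euclidean space, and to Gerhardt \cite{G2} in hyperbolic space. In the asymptotically hyperbolic setting the limit need not be round, see Neves \cite{N} and Hung-Wang \cite{HW}.

In the anti-de Sitter-Schwarzschild manifold, Brendle-Hung-Wang \cite{BHW} treated the case $F=H$, $p=1$. Lu \cite{Lu} proved that for $F$ a multiple of $\sigma_k/\sigma_{k-1}$ and $p=1$, a star-shaped $k$-convex hypersurface flows for all time, with $|h^i_j-\delta^i_j|\leq Ce^{-2t/n}$. Chen-Mao \cite{CM} obtained the same conclusion for concave $F$ vanishing on the boundary of its cone. Scheuer \cite{S2} extended the long time existence to $0<p\leq 1$ in a class of warped products, with a weaker decay rate. All these results require a smooth, star-shaped initial hypersurface with curvature in the cone of $F$. For $p>1$ there are results in hyperbolic space under convexity or pinching assumptions, see for instance \cite{S1,KS}.

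Without star-shapedness the flow may become singular, and one has to use weak solutions. For $F=H$ and $p=1$ they were introduced by Huisken-Ilmanen \cite{HI1}, who proved in \cite{HI2} that they are eventually smooth in Euclidean space. Eventual smoothness was extended to Schwarzschild space by Li-Wei \cite{LW}, to three-dimensional asymptotically hyperbolic manifolds by Shi-Zhu \cite{SZ}, and to hyperbolic space of dimension at most seven by Harvie \cite{Ha}. For more general speeds in hyperbolic space, Bourni-Espinar-Mishra \cite{BEM} showed that level set solutions become star-shaped, and conjectured that they then become smooth. The works \cite{Ha,BEM} follow Chow-Gulliver \cite{CG} in reflecting the solution by isometries. When the mass is positive, the required isometries do not exist.

Here we remove the assumptions on the initial hypersurface, the concavity of $F$ and the restriction on $p$. Let $n\geq2$ and $m\geq 0$. The ambient space is $N=[0,\infty)\times\Sn$ with the metric
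\begin{align*}
\bar g=dr^2+\phi^2(r)\sigma,\qquad \phi'=\sqrt{1-m\phi^{1-n}+\phi^2},
\end{align*}
where $\sigma$ is the round metric and $\{r=0\}$ is the horizon. For $m=0$ this is hyperbolic space, with $\{r=0\}$ a point. We assume:
\begin{itemize}
\item[(F1)] $F:\mathbb{R}^n\to[0,\infty)$ is continuous, symmetric, nondecreasing in each variable and positively homogeneous of degree one;
\item[(F2)] $F$ is smooth near $\mathbf 1=(1,\dots,1)$ and $F(\mathbf 1)=n$;
\item[(F3)] there is $c_0>0$ such that $F(\kappa+s\mathbf 1)\geq F(\kappa)+c_0s$ whenever $F(\kappa)>0$ and $s\geq 0$.
\end{itemize}
The concave functions of \cite{Lu,CM,S2}, extended by zero outside their cones, satisfy these conditions with $c_0=n$. So do the convex function $(n\sum_i(\kappa_i)_+^2)^{1/2}$ and averages of these examples.

To state the result we need a notion of weak solution. If $\nabla\psi\neq0$, let $F[\psi]$ be the value of $F$ on the level sets of $\psi$, oriented by $\nabla\psi$. The arrival time $u$ of (\ref{flow}) satisfies
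\begin{align}\label{level}
F[u]^p=|\nabla u|.
\end{align}
An upper semicontinuous function $u$ is a \emph{subsolution} if $F[\psi]^p\geq|\nabla\psi|$ at each local maximum of $u-\psi$, for $\psi\in C^2$ with $\nabla\psi\neq0$ there. \emph{Supersolutions} are lower semicontinuous and satisfy the reverse inequality at local minima. We write $u^*$ and $u_*$ for the upper and lower semicontinuous envelopes. Let $\Omega_0$ be any open set with
\begin{align}\label{data}
\{r\leq r_1\}\subset\Omega_0\subset\{r<r_2\},\qquad 0<r_1<r_2.
\end{align}
A \emph{weak flow from $\Omega_0$} is a locally bounded function $u:N\to[0,\infty)$ such that $u=0$ on $\Omega_0$, $u\to\infty$ as $r\to\infty$, $u^*$ is a subsolution in the interior of $N$, and $u_*$ is a supersolution in $N\setminus\overline{\Omega_0}$. We put $\Sigma_t=\partial\{u<t\}$.

Our main result is the following.

\begin{theo}\label{main}
Let $p>0$, let $F$ satisfy (F1)--(F3), and let $\Omega_0$ satisfy (\ref{data}).
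\begin{enumerate}
\item There is a largest weak flow from $\Omega_0$. If $\Omega_0$ is a smooth domain, this flow agrees with any smooth embedded solution of (\ref{flow}) starting at $\partial\Omega_0$, as long as the latter exists.
\item Let $u$ be the largest weak flow, or any weak flow that is continuous in $N\setminus\overline{\Omega_0}$. There are $T$ and $C$, depending only on $n,m,p,F,r_1,r_2$, such that for $t\geq T$ the $\Sigma_t$ are smooth star-shaped hypersurfaces moving by (\ref{flow}), and
\begin{align*}
C^{-1}e^{-2t/n^p}\leq\max_{\Sigma_t}|h^i_j-\delta^i_j|\leq Ce^{-2t/n^p}.
\end{align*}
\item For $u$ as in (2), there is a smooth positive function $w_\infty$ on $\Sn$ such that, in $C^\infty(\Sn)$, the rescaled metrics $e^{-2t/n^p}g$ converge to $w_\infty^{-2}\sigma$ and
\begin{align*}
e^{2t/n^p}(h^i_j-\delta^i_j)\to w_\infty D^iD_jw_\infty+\tfrac12\big(w_\infty^2-|Dw_\infty|^2\big)\delta^i_j.
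\end{align*}
\end{enumerate}
\end{theo}

The solutions of \cite{Lu,CM,S2} are covered by (1). For them the theorem gives the exact rate for every $p\leq1$, with constants that for $t\geq T$ do not depend on the slope or curvature of the initial hypersurface. For the mean curvature we obtain:

\begin{coro}\label{imcf}
In every dimension and for every $m\geq0$, a proper weak inverse mean curvature flow in the sense of Huisken-Ilmanen, with initial set satisfying (\ref{data}), is smooth and star-shaped after a finite time. It satisfies (2) and (3) with $p=1$.
\end{coro}

For $m=0$, Theorem \ref{main} gives the smoothness expected in \cite{BEM}, at large times and for the speeds and weak flows defined above. Unlike the waiting times in \cite{Ha,BEM}, our $T$ is not explicit. We do not claim that weak flows are unique, or that they are smooth before time $T$ beyond what (1) gives.

The main new step is a replacement for Alexandrov reflection. In a conformal ball model we compare points that are inverse to each other in spheres meeting the ideal boundary at slightly less than a right angle. Written as a two-point maximum principle, with the reflection coupling of Ishii-Lions \cite{IL}, this comparison has a strict margin for every $p$, and the margin absorbs the mass. Smoothness then comes from the small perturbation theorem of Savin \cite{Sa}, in the parabolic form due to Wang \cite{W}.

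Section 2 contains preliminaries, the $C^0$ estimate and the existence of the flow. Section 3 gives the $C^1$ estimate. We bound $F$ from below in Section 4 and the principal curvatures in Section 5. The asymptotic behavior is determined in Section 6.

\section{Preliminaries}

Replacing $F$ by $F/n$ and $t$ by $t/n^p$, \emph{we assume from now on that $F(\mathbf 1)=1$}. We regard $F$ also as a function of symmetric matrices. It is then monotone, and smooth near $I$ with $F^{ij}(I)=\delta^{ij}/n$. Constants depend only on $n,m,p,F,r_1,r_2$ unless stated otherwise. We put
\begin{align*}
\alpha=1-\frac1p<1,\qquad \varphi=-\int_r^\infty\frac{dr}{\phi}<0,
\end{align*}
so that $\bar g=\phi^2(d\varphi^2+\sigma)$. We have $1/\phi=\zeta(|\varphi|)$ and $\phi'/\phi=\zeta'(|\varphi|)$, where
\begin{align}\label{zeta}
\zeta'=\sqrt{1+\zeta^2-m\zeta^{n+1}},\qquad\zeta(0)=0.
\end{align}
In particular $\zeta$ is smooth at $0$ and $\zeta'(s)=1+s^2/2+O(s^3)$.

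For a graph $\varphi=\varphi(\omega)$ over $\Sn$, let $v=(1+|D\varphi|^2)^{1/2}$ and $\gamma=(I+D\varphi\otimes D\varphi)^{1/2}$. Then (see \cite[Section 2]{Lu})
\begin{align}\label{graph}
g=\phi^2(\sigma+D\varphi\otimes D\varphi),\qquad (h^i_j)=\frac1{\phi v}\big(\phi'I-\gamma^{-2}D^2\varphi\big),
\end{align}
and (\ref{flow}) becomes
\begin{align}\label{scalar}
\varphi_t=\mathcal G[\varphi]:=v^{1+p}\phi^{p-1}F\big(\phi'I-\gamma^{-1}D^2\varphi\,\gamma^{-1}\big)^{-p}\in(0,\infty].
\end{align}

We also use the ball model $x=e^\varphi\omega\in\mathbb R^{n+1}$, in which $\bar g=y^{-2}|dx|^2$ with $y=e^\varphi/\phi$. Let $\rho=(1-|x|^2)/2$. By (\ref{zeta}), $y/\rho=\zeta(|\varphi|)/\sinh|\varphi|$ is a smooth positive function of $\rho$ up to $\rho=0$. Hence
\begin{align}\label{E}
\frac{d\log y}{d\rho}=\frac{1+E(\rho)}{\rho},\qquad |E|\leq C\rho,\quad|E'|\leq C,
\end{align}
for small $\rho$. The principal curvatures for $\bar g$ are $y\kappa_i-\partial_\nu y$, in terms of the Euclidean curvatures and normal. By homogeneity, (\ref{level}) takes the form
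\begin{align}\label{ball}
F\Big(D^2u|_{Du^\perp}+\frac{1+E}{\rho}\<x,Du\>I\Big)=y^{-\alpha}|Du|^{2-\alpha}.
\end{align}

The equation is continuous where the gradient is nonzero, so the basic facts on viscosity solutions in \cite{CIL} apply. The inequalities extend to the closed semijets $\bar J^{2,\pm}$ with nonzero gradient. Subsolutions are stable under uniform limits and under taking the upper envelope of a locally bounded supremum. We add three remarks that follow from the definition.
\begin{itemize}
\item A nonnegative function satisfies the subsolution condition at its zeros, since no test function there has nonzero gradient.
\item If $u$ is a supersolution, so is $(1+\delta)u$ for $\delta>0$.
\item If $u$ is a subsolution, so is $\beta(u)$ for smooth $\beta$ with $0<\beta'\leq1$. By approximation, so is $\min(u,c)$.
\end{itemize}

We quote two results. The first is the theorem on sums.

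\begin{lemm}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $u_1$ be lower semicontinuous, $u_2$ upper semicontinuous and $\Psi$ smooth. Suppose that $u_2(z)-u_1(x)+\Psi(x,z)$ has a local maximum at $(x,z)$. Then for each $\delta>0$ there are $(D_x\Psi,Y_1)\in\bar J^{2,-}u_1(x)$ and $(-D_z\Psi,Y_2)\in\bar J^{2,+}u_2(z)$ such that, for all $\xi,\xi'$,
\begin{align*}
Y_1(\xi,\xi)-Y_2(\xi',\xi')\geq D^2\Psi\big((\xi,\xi'),(\xi,\xi')\big)-\delta(|\xi|^2+|\xi'|^2).
\end{align*}
\end{lemm}

The second is the small perturbation theorem. Let $Q_a=B_a\times(-a^2,0]$.

\begin{lemm}[{\cite[Theorem 1.1]{W}}]\label{small}
Let $G(Y,P,z,\xi,s)$, $(\xi,s)\in Q_1$, be real valued, continuous and nondecreasing in the symmetric matrix $Y$, with $G(0,0,0,\xi,s)=0$. Suppose that for $|Y|,|P|,|z|<2\delta$ it is uniformly elliptic and bounded in $C^2$. There are $\mu_0,C>0$, depending only on $n$, $\delta$ and these bounds, such that every continuous viscosity solution of $W_s=G(D^2W,DW,W,\xi,s)$ in $Q_1$ with $|W|\leq\mu_0$ satisfies
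\begin{align*}
\|W\|_{C^2(Q_{1/2})}\leq\delta,\qquad\|W\|_{C^{2,1/2}(Q_{1/2})}\leq C
\end{align*}
in the parabolic norms.
\end{lemm}

We turn to the $C^0$ estimate. The function $U(r)=\int_{r_1}^r(\phi'/\phi)^p\,dr$ is a smooth solution of (\ref{level}). Let $\mathcal S$ be the set of upper semicontinuous functions $N\to[0,\infty)$ that vanish on $\Omega_0$ and are subsolutions in the interior of $N$.

\begin{lemm}\label{C0}
Every member of $\mathcal S$ is at most $U$ on $\{r\geq r_1\}$. There is $C_0>0$ such that every weak flow satisfies
\begin{align}\label{c0}
|u+\log\rho|\leq C_0,\qquad \big|u+\log|\varphi|\big|\leq C_0\qquad\text{on }\{r\geq r_1\},
\end{align}
and the same holds for $u^*$ and $u_*$.
\end{lemm}

\begin{proof}
Let $u\in\mathcal S$. Take a smooth $\beta:[0,R)\to[0,\infty)$ with $\beta(0)=0$, $\beta'>1$ and $\beta\to\infty$ at $R$. If $u-\beta(U)$ were positive somewhere in $\{0\leq U<R\}$, it would have an interior maximum. There we would get $F[U]^p\geq\beta'|\nabla U|$, which is false. Letting $R\to\infty$ and $\beta$ tend to the identity gives $u\leq U$.

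For a weak flow, take instead a bounded $\beta$ with $\beta(0)=0$ and $0<\beta'<1$. The function $u_*-\beta(U-U(r_2))$ is nonnegative on $\{r=r_2\}$, tends to infinity, and has no interior minimum in $\{r>r_2\}$. Hence $u_*\geq U-U(r_2)$ there. Finally, $U+\log\rho$ and $U+\log|\varphi|$ are bounded on $\{r\geq r_1\}$, because $\phi'/\phi=1+O(\phi^{-2})$.
\end{proof}

\begin{lemm}\label{perron}
The function $u=\sup\mathcal S$ belongs to $\mathcal S$ and has the properties in Theorem \ref{main}(1).
\end{lemm}

\begin{proof}
We use Perron's method. The function equal to $U-U(r_2)$ for $r\geq r_2$ and to $0$ elsewhere lies in $\mathcal S$. Together with Lemma \ref{C0}, this shows that $u$ is locally bounded and tends to infinity. Also $u^*\in\mathcal S$, so $u=u^*$.

Suppose that $\psi$ touches $u_*$ from below at $x_0\notin\overline{\Omega_0}$, with $F[\psi]^p>|\nabla\psi|>0$. In local coordinates, $\psi+\delta-|x-x_0|^4$ is a subsolution in a small ball, and for small $\delta>0$ it lies below $u$ near the boundary of the ball. Its maximum with $u$ gives a member of $\mathcal S$ that exceeds $u$ somewhere, which is impossible. Thus $u$ is a weak flow. It is the largest one, since the upper envelope of any weak flow lies in $\mathcal S$.

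Let $\hat u$ be the arrival time of a smooth embedded solution on $[0,T')$, and let $t'<T'$. The function $\min(\hat u,t')$, extended by $0$ inside and by $t'$ outside, lies in $\mathcal S$. So $u\geq\hat u$. Now extend $\hat u$ smoothly to a collar $\{-\delta\leq\hat u\leq0\}$ inside $\Omega_0$, and take $\beta$ as in the first part of the proof of Lemma \ref{C0}, with $R=t'$. A positive maximum of $u-\beta(\hat u+\delta)$ would lie in $\{\hat u\geq0\}$, where $\hat u$ solves (\ref{level}). This is impossible as before, so $u\leq\hat u$.
\end{proof}

A weak inverse mean curvature flow in the sense of \cite{HI1} is a locally Lipschitz function $u$ with $\Omega_0=\{u<0\}$ and
\begin{align}\label{HI}
\int\big(|\nabla u|-|\nabla(u+f)|\big)\leq\int f|\nabla u|
\end{align}
for all Lipschitz $f$ with compact support in $N\setminus\overline{\Omega_0}$. It is proper if $u\to\infty$ at infinity. The next lemma reduces Corollary \ref{imcf} to Theorem \ref{main}.

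\begin{lemm}
If $u$ is a proper solution of (\ref{HI}), then $u_+$ is a continuous weak flow for $F=H_+$ and $p=1$.
\end{lemm}

\begin{proof}
Only the points outside $\overline{\Omega_0}$ need to be checked. Let $\nu=\nabla\psi/|\nabla\psi|$ and $H=\operatorname{div}\nu$. Suppose that $\psi$ touches $u$ strictly from below with $H>|\nabla\psi|$, or strictly from above with $H<|\nabla\psi|$. Near the contact point put $f=(\psi+\delta-u)_+$ in the first case and $f=-(u-\psi+\delta)_+$ in the second. On $\{f\neq0\}$ we have $\nabla(u+f)=\nabla\psi$, so
\begin{align*}
|\nabla u|=\mathcal E+|\nabla\psi|-\<\nu,\nabla f\>,\qquad\mathcal E:=|\nabla u|-\<\nu,\nabla u\>\geq0.
\end{align*}
Inserting this in (\ref{HI}) and integrating by parts gives
\begin{align*}
\int_{\{f\neq0\}}(1-f)\mathcal E+f\big(H-|\nabla\psi|-\tfrac12fH\big)\leq0.
\end{align*}
Since $|f|\leq\delta$, the integrand is positive for small $\delta$, a contradiction.
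\end{proof}

\section{$C^1$ estimate}

In the rest of the paper $u$ is a weak flow as in Theorem \ref{main}(2). In this section we work in the ball model. Fix $\theta\in(0,1)$ with $\theta>\alpha$, and put
\begin{align*}
J_0=e^{2C_0},\qquad\epsilon_0=\frac{1-\theta}{16J_0^{3/2}}.
\end{align*}
For two points $x,z$ we write $\rho_1=\rho(x)$, $\rho_2=\rho(z)$, $d=|x-z|$ and $\mu=(\rho_2-\rho_1)/d\leq1$. Given $0<\epsilon\leq\epsilon_0$, let $\mathcal P$ be the open set of pairs with $x\neq z$ and $\mu>\epsilon$. Define a smooth positive function $\Lambda$ on $\mathcal P$ by
\begin{align}\label{Lambda}
(\Lambda\rho_1+\epsilon)(\Lambda\rho_2+\epsilon)=\mu^2.
\end{align}
Note that $\Lambda\leq(\rho_1\rho_2)^{-1/2}$. For $\epsilon=0$, $\Lambda$ would be a function of the hyperbolic distance from the origin to the bisector of $x$ and $z$.

\begin{lemm}\label{key}
For $0<\epsilon\leq\epsilon_0$ there is $\rho_\epsilon>0$ with the following property. Let $(x,z)\in\mathcal P$ with $\rho_2\leq\rho_\epsilon$ and $\rho_2\leq J_0\rho_1$. Let $u_1$ be a supersolution near $x$, let $u_2$ be a subsolution near $z$, and let $\eta$ be smooth with $\eta'>0$. Then
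\begin{align*}
u_2(z')-u_1(x')+\eta(\Lambda(x',z'))
\end{align*}
does not have a local maximum at $(x',z')=(x,z)$.
\end{lemm}

\begin{proof}
Suppose that it does. Put $\lambda=\Lambda(x,z)$ and
\begin{align*}
S_i=\lambda\rho_i+\epsilon,\quad a_i=\frac{S_i}{\lambda\rho_i},\quad K=\frac{S_2}{S_1},\quad J=\frac{\rho_2}{\rho_1},\quad\tau=\frac{K-1}{K+1}.
\end{align*}
Then $1<K<J\leq J_0$ and $a_1>a_2>1$, and the definitions give
\begin{gather}
\mu^2=S_1S_2,\qquad\lambda d=K^{1/2}-K^{-1/2},\qquad J-K=(a_1-1)(K-1),\label{id1}\\
\frac{a_1}{a_2}=\frac JK,\qquad a_1-a_2=a_2(a_1-1)\frac{K-1}{K},\qquad a_1-1=\frac{\epsilon a_1}{S_1}.\label{id2}
\end{gather}

\emph{Step 1: first derivatives.} Let $\Phi=\log(\lambda\rho+\epsilon)$, $\chi(d)=2\operatorname{arsinh}(\lambda d/2)$ and
\begin{align*}
\Theta(x',z')=\Phi(z')-\Phi(x')-\chi(|x'-z'|).
\end{align*}
By (\ref{Lambda}), $\Theta$ has the same sign as $\Lambda-\lambda$. At the given pair, (\ref{id1}) yields
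\begin{align*}
\chi'=\frac{\lambda\mu(1-\tau)}{S_1}=\frac{\lambda\mu(1+\tau)}{S_2},\qquad\chi'd=2\tau,\qquad\chi''=-\frac\tau2\chi'^2.
\end{align*}
Let $e=(x-z)/d$. Since $\<x+z,e\>=2\mu$, we can write $x=\bar x+(\mu+d/2)e$ and $z=\bar x+(\mu-d/2)e$ with $\bar x\perp e$. Then
\begin{align*}
P_1&:=D_x\Theta=\frac{\lambda x}{S_1}-\chi'e=\frac\lambda{S_1}\Big(\bar x+\big(\tfrac d2+\mu\tau\big)e\Big),\\
P_2&:=-D_z\Theta=\frac{\lambda z}{S_2}-\chi'e=\frac\lambda{S_2}\Big(\bar x-\big(\tfrac d2+\mu\tau\big)e\Big).
\end{align*}
Thus $P_1=KRP_2\neq0$, where $R$ is the reflection in $e^\perp$. Moreover
\begin{align*}
\<x,P_1\>=\frac\lambda{S_1}(A+B),\qquad\<z,P_2\>=\frac\lambda{S_2}(A-B),
\end{align*}
where
\begin{align*}
A=|\bar x|^2+\frac{d^2}4+\frac{\mu\tau d}2,\qquad B=\frac{\rho_2-\rho_1}2+\mu^2\tau.
\end{align*}
The function $\Theta$ vanishes identically if $\lambda$ is replaced by $\Lambda(x',z')$. As $D\Theta\neq0$, differentiating this identity shows that $D\Lambda\neq0$. Hence $\eta(\Lambda)-\eta(\lambda)=k\Theta$ near $(x,z)$, with $k$ smooth and positive.

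\emph{Step 2: second derivatives.} Define $\ell>1$ by
\begin{align*}
\ell^2=K\big((1-\theta)K+\theta J\big).
\end{align*}
Let $\xi\perp P_1$ be a unit vector, $\xi_e=\<\xi,e\>$, and $\xi'=\ell R\xi\perp P_2$. We have $D^2\Phi=-\lambda(\lambda\rho+\epsilon)^{-1}I-D\Phi\otimes D\Phi$, while $\<D\Phi(x),\xi\>=-\chi'\xi_e$ and $\<D\Phi(z),\xi'\>=\ell\chi'\xi_e$. So in the direction $(\xi,\xi')$,
\begin{align*}
D^2\Theta&=\frac\lambda{S_1}-\frac{\ell^2\lambda}{S_2}+\chi'^2(1-\ell^2)\xi_e^2-\chi''(1+\ell)^2\xi_e^2-\frac{\chi'}d(\ell-1)^2(1-\xi_e^2)\\
&=\frac\lambda{S_1}-\frac{\ell^2\lambda}{S_2}-\frac{\chi'^2}{2\tau}(\ell-1)^2+\frac{\chi'^2}{2\tau}\big(\tau(\ell+1)-(\ell-1)\big)^2\xi_e^2.
\end{align*}
We discard the last term. With $E_i=E(\rho_i)$, we claim that
\begin{align*}
Q:=\frac\lambda{S_1}-\frac{\ell^2\lambda}{S_2}-\frac{\chi'^2}{2\tau}(\ell-1)^2+\frac{1+E_1}{\rho_1}\<x,P_1\>-\ell^2\frac{1+E_2}{\rho_2}\<z,P_2\>>0.
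\end{align*}

\emph{Step 3: proof of the claim.} Put $b=\ell^2a_2/K^2=\theta a_1+(1-\theta)a_2$. By (\ref{id1}) and the arithmetic-geometric mean inequality,
\begin{align*}
\frac{\ell^2}K-1=(K-1)\big(1+\theta(a_1-1)\big),\qquad\frac{\ell-1}{K-1}\leq1+\frac\theta2(a_1-1).
\end{align*}
Using also $1-\tau=2\tau/(K-1)$, we find
\begin{align*}
\frac{S_1^2}{\lambda^2}Q&=-(\rho_2-\rho_1)\big(1+\theta(a_1-1)\big)-2\mu^2\tau\Big(\frac{\ell-1}{K-1}\Big)^2\\
&\quad+a_1(A+B)-b(A-B)+\mathcal R\\
&\geq(1-\theta)\big(A(a_1-a_2)+B(a_1+a_2-2)\big)-\tfrac12\mu^2\tau(a_1-1)^2+\mathcal R\\
&\geq(a_1-1)\tau\big((1-\theta)(a_2A+\mu^2)-\mu^2(a_1-1)\big)+\mathcal R,
\end{align*}
where
\begin{align*}
\mathcal R=A\big(a_1(E_1-E_2)+(a_1-b)E_2\big)+B(a_1E_1+bE_2).
\end{align*}

We may assume $\rho_\epsilon\leq1/4$. Then $A+\mu^2\geq(|x|^2+|z|^2)/2\geq1/2$. If $\mu^2\leq1/4$, then $a_2A\geq a_1/(4J_0)$. If $\mu^2>1/4$, then $S_1=\mu K^{-1/2}\geq2\epsilon$, so $a_1\leq2$ and $\mu^2\geq a_1/8$. In both cases
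\begin{align*}
a_2A+\mu^2\geq\frac{a_1}{8J_0}.
\end{align*}
Since $S_1\leq1$ and $S_2=\mu K^{1/2}\leq J_0^{1/2}$, (\ref{id2}) gives $a_1-1\geq\epsilon a_1$ and $\mu^2(a_1-1)\leq\epsilon J_0^{1/2}a_1$.

To estimate $\mathcal R$, note that $\rho_2-\rho_1=\rho_1a_1(K-1)\leq C\rho_2a_1\tau$, $0\leq a_1-b\leq2a_1^2\tau$, $A\leq2$ and $B\leq Ca_1\tau$. By (\ref{E}), $|\mathcal R|\leq C\rho_2a_1^2\tau$. Altogether
\begin{align*}
\frac{S_1^2}{\lambda^2}Q\geq a_1^2\tau\Big(\frac{1-\theta}{16J_0}\,\epsilon-C\rho_2\Big),
\end{align*}
which is positive if $\rho_\epsilon$ is small.

\emph{Step 4: conclusion.} Apply Lemma \ref{sums} with $\Psi=k\Theta$. We obtain jets $(kP_1,Y_1)$ and $(kP_2,Y_2)$. Let $Z_i$ be the corresponding forms on $P_i^\perp$ that appear inside $F$ in (\ref{ball}). As $(\xi,\xi')$ is tangent to $\{\Theta=0\}$, we have $D^2\Psi=kD^2\Theta$ in this direction. Hence, for small $\delta$,
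\begin{align*}
Z_1(\xi,\xi)-\ell^2Z_2(R\xi,R\xi)\geq kQ-\delta(1+\ell^2)>0
\end{align*}
for all unit $\xi\perp P_1$. By (F1) and the viscosity inequalities,
\begin{align*}
\ell^2y(z)^{-\alpha}|kP_2|^{2-\alpha}\leq\ell^2F(Z_2)\leq F(Z_1)\leq y(x)^{-\alpha}|kP_1|^{2-\alpha}.
\end{align*}
Since $|P_1|=K|P_2|$ and $\ell^2\geq K^2(J/K)^\theta$, we get $\theta\log\frac JK\leq\alpha\log\frac{y(z)}{Ky(x)}$. By (\ref{E}) this reads
\begin{align*}
\int_{\rho_1}^{\rho_2}\Big((\theta-\alpha)\frac{\epsilon}{\lambda\rho+\epsilon}-\alpha E(\rho)\Big)\frac{d\rho}\rho\leq0.
\end{align*}
But $\lambda\rho+\epsilon\leq J_0^{1/2}$ and $|E|\leq C\rho_\epsilon$ on this interval. So the integrand is positive for small $\rho_\epsilon$, a contradiction.
\end{proof}

We decrease $\rho_\epsilon$ so that $\{\rho\leq\rho_\epsilon\}\subset\{r>r_2\}$, and put
\begin{align*}
\lambda_0=J_0^{1/2}/\rho_\epsilon,\qquad\mathcal Q=\{(x,z)\in\mathcal P:\ r(z)\geq r_1,\ \Lambda(x,z)>\lambda_0\}.
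\end{align*}

\begin{lemm}\label{mono}
We have $u^*(z)\leq u_*(x)$ for all $(x,z)\in\mathcal Q$.
\end{lemm}

\begin{proof}
If $(x,z)\in\mathcal Q$ and $u^*(z)>u_*(x)$, then (\ref{c0}) and $\Lambda\leq(\rho_1\rho_2)^{-1/2}$ give
\begin{align}\label{bad}
\rho_2<J_0\rho_1,\qquad\rho_2<\rho_\epsilon.
\end{align}
So such a pair is interior to $\mathcal Q$, and Lemma \ref{key} applies to it. Also $u^*(z)-u_*(x)\leq2C_0$ on $\mathcal Q$. Let $\eta(\lambda)=-\delta/(\lambda-\lambda_0)$ with $\delta>0$.

Suppose first that $u$ is continuous in $N\setminus\overline{\Omega_0}$ and that the lemma fails. For small $\delta$, the function
\begin{align*}
W=u(z)-(1+\delta)u(x)+\eta(\Lambda(x,z))
\end{align*}
has a positive supremum on $\mathcal Q$. On $\{W\geq c\}$ with $c>0$ we have (\ref{bad}), $\delta u(x)\leq2C_0$ and $\Lambda-\lambda_0\geq\delta/(2C_0)$. Thus $x$ and $z$ stay in a compact set on which $u$ is continuous. Since $u(z)-u(x)\geq c$, the distance $|x-z|$ is bounded below. By (\ref{Lambda}), $\mu\geq\epsilon+\lambda_0\rho_1$. So $\{W\geq c\}$ is a compact subset of $\mathcal Q$ and the supremum is attained. This contradicts Lemma \ref{key}.

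Now let $u=u^*$ be the largest weak flow, and define
\begin{align*}
\tilde u(x)=\max\Big\{u(x),\ \sup_{z:\,(x,z)\in\mathcal Q}\big(u(z)+\eta(\Lambda(x,z))\big)\Big\}.
\end{align*}
By (\ref{bad}), $\tilde u=u$ outside $\{\rho<\rho_\epsilon\}$. Suppose that $x_j\to x$ and $u(z_j)+\eta(\Lambda(x_j,z_j))\to c>u(x)$. A subsequence of $z_j$ converges to a point $z$ with $u(z)\geq c$, so $z\neq x$. As $\Lambda-\lambda_0$ stays away from zero, $(x,z)\in\mathcal Q$ and $u(z)+\eta(\Lambda(x,z))\geq c$. This shows that $\tilde u$ is upper semicontinuous, and that the supremum is attained wherever $\tilde u>u$.

Let $\psi$ touch $\tilde u$ from above at $x$, with $F[\psi]^p<|\nabla\psi|$ at $x$. Then $\tilde u(x)>u(x)$, because $u$ is a subsolution. If $z$ attains the supremum, then $u(z')-\psi(x')+\eta(\Lambda(x',z'))$ has a local maximum at $(x,z)$. Since $\psi$ is a supersolution near $x$, this contradicts Lemma \ref{key}. Hence $\tilde u\in\mathcal S$, and so $\tilde u=u$. Letting $\delta\to0$ gives $u(z)\leq u(x)$ on $\mathcal Q$. The condition $(x,z)\in\mathcal Q$ is open in $x$, and the lemma follows.
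\end{proof}

We now use the coordinates $(\varphi,\omega)$. For large $t$ define
\begin{align*}
\up(\omega,t)=\max\{\varphi:u_*(\varphi,\omega)\leq t\},\qquad\lo(\omega,t)=\min\{\varphi:u^*(\varphi,\omega)\geq t\}.
\end{align*}
Both are nondecreasing in $t$. The function $\up$ is upper semicontinuous and $\lo$ is lower semicontinuous. By (\ref{c0}),
\begin{align}\label{height}
-e^{C_0-t}\leq\lo\leq\up\leq-e^{-C_0-t}.
\end{align}

\begin{coro}\label{lip}
For each $\delta\in(0,1]$ there is $T_\delta$ such that for $t\geq T_\delta$ the functions $\up(\cdot,t)$ and $\lo(\cdot,t)$ are $\delta$-Lipschitz, and $\up(\cdot,t)\leq\lo(\cdot,t')$ for all $t'>t$.
\end{coro}

\begin{proof}
Let $z=e^\varphi\omega$ and $x=e^{\varphi'}\omega'$, with $|z|\geq1/2$ and $\varphi'-\varphi>\delta\dist(\omega,\omega')$. Then
\begin{align*}
\rho_2-\rho_1\geq\tfrac12(|x|-|z|),\qquad d\leq|x|-|z|+\dist(\omega,\omega')\leq\tfrac3\delta(|x|-|z|),
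\end{align*}
so $\mu\geq\delta/6$. Take $\epsilon=\min(\epsilon_0,\delta/12)$. If $\varphi$ is so close to $0$ that $\lambda_0\rho_2<\delta/12$ and $r(z)\geq r_1$, then $(x,z)\in\mathcal Q$. Hence $u^*(\varphi,\omega)\leq u_*(\varphi',\omega')$. By (\ref{height}) and the definitions, this gives the Lipschitz bounds for nearby points of $\Sn$, and hence for all points. The case $\omega=\omega'$ gives the last assertion.
\end{proof}

\section{Bound for $F$}

At this stage the graphs might still jump in time. We exclude this by bounding the speed. This is a weak form of a lower bound for $F$, and it plays the role of the estimate of Huisken-Ilmanen in \cite{HI2}.

\begin{lemm}\label{visc}
For large $t$, $\up$ is a viscosity subsolution and $\lo$ is a viscosity supersolution of (\ref{scalar}).
\end{lemm}

\begin{proof}
If $f(\omega,t)$ is smooth with $f_t>0$, define $\psi(\varphi,\omega)$ locally by $f(\omega,\psi)=\varphi$. Then $F[\psi]^p\leq|\nabla\psi|$ is equivalent to $f_t\leq\mathcal G[f]$, and likewise for the reverse inequalities.

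Let $f$ touch $\up$ from above at $(\omega_0,t_0)$, and let $x_0$ be the corresponding point of $N$. We may assume $f_t>0$. If $u_*<\psi$ at a point $(\varphi,\omega)$ near $x_0$, then for $t$ slightly less than $\psi$ we get $\varphi\leq\up(\omega,t)\leq f(\omega,t)<\varphi$. So $u_*\geq\psi$ near $x_0$, with equality at $x_0$. Hence $f_t\leq\mathcal G[f]$.

Let $f$ touch $\lo$ from below at $(\omega_0,t_0)$. Then $f_t\geq0$ there by monotonicity. The function $f+\delta(t-t_0)$ lies below $\lo$ for $t\leq t_0$; let $\psi$ be associated with it. Arguing as before, $u^*\leq\psi$ wherever $\psi<t_0$. So $\psi$ touches the subsolution $\min(u^*,t_0)$ from above at $x_0$. Hence $f_t+\delta\geq\mathcal G[f]$, and we let $\delta\to0$.
\end{proof}

\begin{lemm}\label{speed}
There are $T_0$ and $M$ such that $\up=\lo=:\varphi$ for $t\geq T_0$. This function is locally Lipschitz, and $0\leq\varphi_t\leq Me^{-t}$.
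\end{lemm}

\begin{proof}
Let $t_0$ be large and $L\geq1$. On $(t_0,t_0+2)$ put
\begin{align*}
b(t)=Le^{-t_0}\log\frac{t-t_0}{t_0+2-t},\qquad\text{so that}\qquad\frac1{b'}=\frac{e^{t_0}}{2L}\cosh^{-2}\Big(\frac{e^{t_0}b}{2L}\Big).
\end{align*}
We show that if $L$ is large, independently of $t_0$, then
\begin{align}\label{claim}
\up(\omega,t)-\lo(\omega,s)\leq b(t)-b(s)\qquad\text{for }t_0<s\leq t<t_0+2.
\end{align}
The case $s=t$ gives $\up=\lo$, and $b'(t_0+1)=2Le^{-t_0}$ gives the bound.

Suppose that (\ref{claim}) fails at some point by the amount $2\epsilon>0$. Consider
\begin{align*}
W=\up(\omega,t)-\lo(\omega',s)-b(t)+b(s)-\epsilon^{-1}\dist^2(\omega,\omega')
\end{align*}
on the set $\{b(t)-b(s)\geq-\epsilon\}$. On its boundary $t<s$, so $W\leq5\epsilon/4$ there by Corollary \ref{lip}.

Where $W\geq0$, the difference $b(t)-b(s)$ is bounded. So if $t$ or $s$ tends to an endpoint of the interval, both tend to the same endpoint. At $t_0$ we have $\lo(\cdot,s)\geq\up(\cdot,t_0)$, while $\up(\cdot,t)$ decreases to $\up(\cdot,t_0)$ uniformly, by semicontinuity and Dini's theorem. At $t_0+2$ we have $\up(\cdot,t)\leq\lo(\cdot,t_0+2)$, while $\lo(\cdot,s)$ increases to $\lo(\cdot,t_0+2)$ uniformly. In both cases $\limsup W\leq5\epsilon/4$.

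Hence $W$ has an interior maximum, of value at least $2\epsilon$. At this point $\omega$ and $\omega'$ are close by (\ref{height}), and
\begin{align*}
\Delta:=\up(\omega,t)-\lo(\omega',s)>0,\qquad|b(t)-b(s)|\leq\Delta.
\end{align*}
Apply Lemma \ref{sums} in normal coordinates at $\omega$ and $\omega'$, and identify the tangent spaces by parallel transport. We use the index $1$ for $\lo$ and $2$ for $\up$. The time derivatives of the two jets are $b'(s)$ and $b'(t)$. Their spatial gradients coincide and have norm at most $1$. On the sphere, the second variation of $\dist^2$ along parallel vectors is nonpositive. So the spatial Hessians satisfy $Y_2\leq Y_1+2\delta I$.

The matrices $Z_i=\phi_i'I-\gamma^{-1}Y_i\gamma^{-1}$ therefore satisfy $Z_2\geq Z_1+(\phi_2'-\phi_1'-2\delta)I$. By Lemma \ref{visc},
\begin{align*}
F(Z_2)\leq v^{2-\alpha}\phi_2^\alpha\,b'(t)^{-1/p},\qquad F(Z_1)\geq v^{2-\alpha}\phi_1^\alpha\,b'(s)^{-1/p}>0.
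\end{align*}
Using (F3) and letting $\delta\to0$, we obtain
\begin{align*}
c_0(\phi_2'-\phi_1')\leq v^{2-\alpha}\big(\phi_2^\alpha\,b'(t)^{-1/p}-\phi_1^\alpha\,b'(s)^{-1/p}\big).
\end{align*}
In the range given by (\ref{height}), $\phi$ is comparable to $e^{t_0}$, and both $d\phi/d\varphi=\phi\phi'$ and $d\phi'/d\varphi=\phi\phi''$ are comparable to $e^{2t_0}$. The function $\cosh^{-2/p}$ is bounded and Lipschitz. Hence
\begin{align*}
c\,e^{2t_0}\Delta\leq CL^{-1/p}e^{t_0}\big(e^{t_0}\Delta+e^{t_0}|b(t)-b(s)|\big)\leq2CL^{-1/p}e^{2t_0}\Delta,
\end{align*}
which is false for large $L$.
\end{proof}

\section{Bound for the principal curvatures}

Put $q=e^{-t}$ and $w=-e^t\varphi$, so that $e^{-C_0}\leq w\leq e^{C_0}$. Equation (\ref{scalar}) becomes
\begin{align}\label{weq}
w_t=\cF(q^2D^2w,qDw,w,q),
\end{align}
where
\begin{gather*}
\cF(Y,P,w,q)=w-v\,\frac{\zeta(qw)}q\,F(Z)^{-p},\\
Z=\frac1v\Big(\zeta'(qw)I+\frac{\zeta(qw)}q\,\gamma^{-1}Y\gamma^{-1}\Big),
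\end{gather*}
with $v^2=1+|P|^2$ and $\gamma^2=I+P\otimes P$. The eigenvalues of $Z$ are the principal curvatures. The function $\cF$ is nondecreasing in $Y$ and even in $P$. By (F2) and (\ref{zeta}) it is smooth near the points $(0,0,w,0)$, and
\begin{align}\label{structure}
\cF(0,0,w,q)=O(q^2),\qquad\cF_Y(0,0,w,0)=\frac pn\,w^2I.
\end{align}

\begin{lemm}\label{smooth}
There is $T$ such that $w$ is smooth for $t\geq T$, with $q^j|\partial_t^iD^jw|\leq C_{ij}$ for all $i,j$. Moreover
\begin{align}\label{flat}
q|Dw|+q^2|D^2w|+|w_t|\to0\qquad\text{as }t\to\infty,
\end{align}
uniformly over all the flows under consideration.
\end{lemm}

\begin{proof}
By Lemma \ref{speed}, $w-M\leq w_t\leq w$. We may assume $M>2e^{C_0}$. By Lemma \ref{visc}, $w$ is then a viscosity solution of (\ref{weq}) with $\cF$ replaced by $\max(\cF,w-M)$. This operator is real valued, continuous and nondecreasing in $Y$, and it equals $\cF$ near the points $(0,0,w,0)$.

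For $\omega_0\in\Sn$ and large $t_0$, define on $Q_1$
\begin{align*}
W(\xi,s)=w\big(\exp_{\omega_0}(e^{-t_0}\xi),\,t_0+s\big).
\end{align*}
We claim that the oscillation of $W$ tends to zero as $t_0\to\infty$, uniformly in $\omega_0$ and in the flow. Take any sequence of such functions with $t_0\to\infty$. They are uniformly Lipschitz in $s$, and their Lipschitz constants in $\xi$ tend to zero by Corollary \ref{lip}. So a subsequence converges uniformly to a function of $s$ alone. The rescaled metrics converge smoothly to the Euclidean metric, and $\cF(0,0,w,0)=0$. By stability of viscosity solutions, the limit satisfies $W_s=0$. This proves the claim.

Let $W_0(s)$ solve $W_0'=\cF(0,0,W_0,e^{-t_0-s})$ with $W_0(0)=W(0,0)$. By (\ref{structure}), $W_0'=O(e^{-2t_0})$, so $W-W_0\to0$ uniformly. The equation for $W-W_0$, with the zeroth order variable cut off outside a neighborhood of $0$, satisfies the hypotheses of Lemma \ref{small}. This holds for every small $\delta$, with bounds independent of $t_0$. We obtain (\ref{flat}) and a uniform $C^{2,1/2}$ bound for $W$ in $Q_{1/2}$. The higher derivatives are bounded by the interior Schauder estimates \cite{Li}.
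\end{proof}

\begin{coro}\label{classical}
After increasing $T$, for $t\geq T$ the set $\Sigma_t$ is the graph of $\varphi(\cdot,t)$. These graphs solve (\ref{flow}), and their principal curvatures tend to $1$.
\end{coro}

\begin{proof}
By (\ref{flat}), $Z\to I$ and $\varphi_t=q(w-w_t)>0$ for large $t$. Since $\up=\lo=\varphi$ is strictly increasing in $t$, the definitions give $u^*=u_*=t$ on the graph of $\varphi(\cdot,t)$. They also give $u<t$ below the graph and $u>t$ above it.
\end{proof}

\section{Asymptotic behavior of the second fundamental form}

The estimates of Lemma \ref{smooth} lose a factor $q^{-1}$ for each derivative. We remove this loss in two steps, increasing $T$ when necessary.

\begin{lemm}\label{grad}
For $t\geq T$ we have $q^j|\partial_t^iD^{j+1}w|\leq C_{ij}$ for all $i,j\geq0$, and $|w_t|\leq Cq$.
\end{lemm}

\begin{proof}
Let $V$ be a Killing field of $\Sn$. Equation (\ref{weq}) is invariant under rotations, so $f=Vw$ satisfies
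\begin{align}\label{lin}
f_t=q^2\cF_Y\cdot D^2f+q\,\cF_P\cdot Df+\cF_wf.
\end{align}
In the rescaled coordinates of Lemma \ref{smooth}, this equation is uniformly parabolic and all derivatives of its coefficients are bounded. The Killing fields span every tangent space, so the interior Schauder estimates give
\begin{align}\label{schauder}
q^j|\partial_t^iD^{j+1}w|(\cdot,t)\leq C_{ij}\sup_{\Sn\times[t-1,t]}|Dw|.
\end{align}
By (\ref{structure}),
\begin{align}\label{zero}
|\cF|+|\cF_w|\leq C\big(q^2|D^2w|+q|Dw|+q^2\big).
\end{align}
By (\ref{flat}) we may assume $|\cF_w|\leq1/2$. The maximum principle for (\ref{lin}) gives $|Dw|\leq Ce^{t/2}$. Then (\ref{schauder}) and (\ref{zero}) give $|\cF_w|\leq Ce^{-t/2}$, which is integrable in time. A second application of the maximum principle gives $|Dw|\leq C$. The lemma now follows from (\ref{schauder}) and (\ref{zero}).
\end{proof}

\begin{lemm}\label{higher}
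For $t\geq T$ and all $j\geq 0$, we have $|D^jw|\leq C_j$ and $|D^jw_t|\leq C_jq^2$.
\end{lemm}

\begin{proof}
By (\ref{structure}), the evenness in $P$ and Taylor's formula,
\begin{align*}
\cF=a^{ij}Y_{ij}+b^{ij}P_iP_j+cq^2,
\end{align*}
where $a,b,c$ are smooth functions of $(Y,P,w,q)$ and $a$ is uniformly positive in the range we consider. In the time variable $s=-q^2/2<0$, equation (\ref{weq}) reads
\begin{align}\label{seq}
w_s=a^{ij}w_{ij}+b^{ij}w_iw_j+c,
\end{align}
with coefficients evaluated at $(q^2D^2w,qDw,w,q)$.

By Lemma \ref{grad}, these arguments have bounded spatial derivatives, and their $t$-derivatives are $O(q)$. They are thus Lipschitz in $(\omega,q)$, and hence $\frac12$-H\"older in $s$, uniformly up to $s=0$. So (\ref{seq}) is a uniformly parabolic linear equation for $w$, with H\"older continuous leading coefficients and with the bounded right-hand side $b^{ij}w_iw_j+c$. The interior $W^{2,1}_l$ estimates, for large $l$, give a H\"older bound for $Dw$. The Schauder estimates then bound $w$ in a parabolic $C^{2,\beta}$ norm, uniformly up to $s=0$; see \cite[Chapters IV and VII]{Li}.

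The right-hand side of (\ref{seq}) is a smooth function of $(D^2w,Dw,w,q)$, also at $q=0$. Differentiating repeatedly along Killing fields and applying the Schauder estimates, we bound all spatial derivatives of $w$ and $w_s$. Finally, $w_t=q^2w_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{perron}, and the smoothness in (2) is Corollary \ref{classical}. By Lemma \ref{higher}, $w$ converges in $C^\infty(\Sn)$ to a positive function $w_\infty$. Inserting $\varphi=-qw$ in (\ref{graph}) and using (\ref{zeta}), we find, in every $C^j$ norm,
\begin{align*}
q^2g&=w^{-2}\sigma+O(q^2),\\
h^i_j-\delta^i_j&=q^2\Big(wD^iD_jw+\tfrac12\big(w^2-|Dw|^2\big)\delta^i_j\Big)+O(q^3).
\end{align*}
This gives (3) and the upper bound in (2). At a minimum point of $w(\cdot,t)$ we have $Dw=0$ and $D^2w\geq0$. Every principal curvature there is at least
\begin{align*}
\zeta'(qw)\geq1+\tfrac14e^{-2C_0}q^2
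\end{align*}
for large $t$, which gives the lower bound. In the original normalization of $F$ we have $q=e^{-t/n^p}$, and the theorem is proved.
\end{proof}

\begin{rema}
Condition (F3) was used only in Lemma \ref{speed}. The proof of Lemma \ref{key} relies on the conformal flatness of $\bar g$. We have not proved the analogue of Theorem \ref{main} for general asymptotically hyperbolic metrics.
\end{rema}

\end{document}
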